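# The Crowley–Nordström invariants of circle-invariant G₂-structures and contact Calabi–Yau 7-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the invariant ν of every G₂-structure on a closed 7-manifold that is preserved by a circle action without fixed points. When $p_1$ is torsion we also compute ξ, which determines the homotopy class. Both formulas apply to every closed contact Calabi–Yau 7-manifold. For Calabi–Yau links they become closed formulas in the weights, involving only classical Dedekind sums. All 48 values of ν occur on simply connected contact Calabi–Yau manifolds. A closed 7-manifold with $b_2=0$ carries only finitely many homotopy classes of contact Calabi–Yau G₂-structures, while some simply connected manifold with $b_2=1$ carries infinitely many.

## 1. Introduction

### 1.1 Background and previous results

Throughout, $M$ is a closed connected 7-manifold. We use the following results of Crowley and Nordström [CN, §1]. Every G₂-structure $\varphi$ on $M$ bounds a Spin(7)-structure on some compact 8-manifold $W$. With $p=p_1/2$, put
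$$\nu(\varphi)=\chi(W)-3\sigma(W)\bmod 48,\qquad \xi(\varphi)=7\chi(W)+\tfrac32p_W^2-\tfrac{45}2\sigma(W),$$
where $\xi(\varphi)\in\mathbb Q$ is defined when $p_M$ is torsion. Both are invariant under homotopies and diffeomorphisms. For $p_M$ torsion and a fixed orientation and spin structure, ξ maps the homotopy classes of G₂-structures bijectively onto a coset of $14\mathbb Z$. By contrast, ν takes only 24 values on this infinite set.

A *contact Calabi–Yau* (cCY) structure is a Sasakian structure, with contact form η and transverse complex structure $J$, together with a closed basic $(3,0)$-form Ω of constant nonzero norm. It defines a coclosed G₂-structure $\eta\wedge d\eta+\operatorname{Re}\Omega$ [HV].

The main examples are *Calabi–Yau links*. Let $f$ be a weighted homogeneous polynomial on $\mathbb C^5$ with an isolated critical point, weights $w_0,\dots,w_4$ with gcd 1, and degree $d=\sum w_i$. Its link $K_f$ has a cCY structure whose Reeb flow is the weighted circle action [HV]. The link is 2-connected. Its Milnor fibre $F\cong\{f=1\}$ is parallelisable, and $\chi(F)=\mu+1$ with $\mu=\prod(d/w_i-1)$ [Mi, MO].

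Calvo-Andrade, Rodríguez Díaz and Sá Earp [CRS, Theorem 2] proved that a circle-invariant G₂-structure on $K_f=\partial F$ has
$$\nu=\mu+1-3\sigma(F),$$
and that this is odd. This is the theorem we improve. The best related results known to us are the following.

- Aggarwal et al. [A+] evaluated this formula for 7549 of the 7555 weight systems, using Gröbner bases.
- Hirst, Sá Earp and Silva [HSS] proved that its value depends only on the weights, through the Hilbert series of the Milnor algebra.
- Wallis [Wa] expressed ν and ξ through smooth almost complex coboundaries. For a free circle action, the disc bundle is such a coboundary.
- Aleshin [Al] computed the invariants for Aloff–Wallach spaces.
- Generalised Dedekind sums arise from adiabatic limits of η-invariants of Seifert fibrations [Go]. Flat Seifert fibrations are used in this way in [GN] to compute ν of extra-twisted connected sums.

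The results of [CRS, A+, HSS] concern only hypersurface links, and do not treat ξ.

### 1.2 Notation

Let $S^1$ act on $M$ effectively and without fixed points, preserving a G₂-structure φ. Let $R$ be the generator of period $2\pi$, and put $\eta=g(R,\cdot)/|R|^2$. Then
$$\varphi=|R|\,\eta\wedge\omega+\operatorname{Re}\Omega$$
for an SU(3)-structure $(\omega,\Omega)$ on the orbifold $V=M/S^1$, and $M$ is oriented by $\eta\wedge\omega^3$. No integrability is assumed.

Let $L=(M\times\mathbb C)/S^1$, where $S^1$ has weight one on $\mathbb C$. Put
$$H=c_1(L)=[d\eta/2\pi],\qquad c_i=c_i(TV).$$
Let τ be the signature of the form $(a,b)\mapsto\int_VHab$ on $H^2(V;\mathbb R)$.

Write $\Gamma_r\subset S^1$ for the subgroup of order $r$. At $P\in V$ the isotropy group $\Gamma_{r_P}$ acts on $T_PV$ with weights $a_1(P),a_2(P),a_3(P)$, whose sum is $0$ mod $r_P$.

A nontrivial element of SU(3) fixes at most a line. So for $\zeta\ne1$, the orbifold $V_\zeta=M^\zeta/S^1$ is a finite union of points and *curves* (components of real dimension two). A curve $C$ with generic isotropy $\Gamma_{r_C}$ is a component of $V_\zeta$ exactly for $\zeta\in\Gamma_{r_C}\setminus\{1\}$. All integrals are orbifold integrals, so they include the factor $1/r_P$ or $1/r_C$.

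Let $s(a,r)=\sum_{k=1}^{r-1}((k/r))((ak/r))$ be the classical Dedekind sum, with $a,r$ not necessarily coprime. Define
$$\boxed{\;N=\int_VHc_2+3\tau+\sum_C(r_C^2-1)\int_CH-12\sum_{P\in V}\sum_{j=1}^3s\big(a_j(P),r_P\big).\;}\tag{1}$$
The last sum is finite, because a point with weights $(0,a,-a)$ contributes zero.

Finally, let Δ be the sum, over all $\zeta=e^{i\theta}\neq1$ and all components of $V_\zeta$, of the following numbers.

- A point $P$ contributes $\frac1{r_P}\cot\frac\theta2\prod_j\cot\frac{a_j\theta}2$.
- A curve $C$, on whose normal bundle $E_+\oplus E_-$ the element ζ acts by $e^{\pm i\alpha}$, contributes
$$\frac{\cot^2\frac\alpha2}{\sin^2\frac\theta2}\int_CH+\frac{\cot\frac\theta2\cot\frac\alpha2}{\sin^2\frac\alpha2}\int_C\big(c_1(E_+)-c_1(E_-)\big).$$
This is zero if $\alpha=\pi$.

### 1.3 New results

**Theorem A.** *Let φ be a G₂-structure invariant under an effective circle action without fixed points.*

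1. *$N$ is an integer, and $\nu(\varphi)=N\bmod 48$.*
2. *$p_M$ is torsion if and only if $c_2=H\beta$ for some $\beta\in H^2(V;\mathbb Q)$. In that case*
$$\xi(\varphi)=\int_V\Big(\tfrac12H^3+5Hc_2-\tfrac32\beta c_2\Big)+\tfrac{45}2(\tau-\Delta).\tag{2}$$
3. *Every invariant G₂-structure with the same orientation and spin structure is homotopic to φ.*

*Every cCY G₂-structure is invariant under such an action, has $p_M$ torsion, and has $\tau=2+2h^{2,0}(V)-h^{1,1}(V)$.*

Thus two cCY G₂-structures on the same spin manifold are homotopic if and only if the numbers (2) agree.

For a Calabi–Yau link, put $g_{ij}=\gcd(w_i,w_j)$ and $g_{ijk}=\gcd(w_i,w_j,w_k)$. Let $n_{ij}$ be the number of monomials of degree $d$ in $z_i,z_j$, and let $\delta(r)=\sum_is(w_i,r)-s(d,r)$.

**Theorem B.** *For a Calabi–Yau link,*
$$\begin{aligned}N={}&3+\frac{d\sum_{i<j}w_iw_j}{w_0\cdots w_4}+\sum_{i<j<k}\frac{d\,(g_{ijk}^2-1)}{w_iw_jw_k}+\sum_{i<j}\frac{g_{ij}^2-\gcd(g_{ij},d)^2}{w_iw_j}\\&-12\sum_{w_i\nmid d}\delta(w_i)-12\sum_{i<j}(n_{ij}-1)\,\delta(g_{ij}).\end{aligned}\tag{3}$$
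*Moreover,*
$$\sigma(F)=\frac{\mu+49-N}{3},\qquad \nu=N\bmod48,\qquad \xi=\frac{15N-\mu-721}2 .$$

Euclid's algorithm and Dedekind reciprocity evaluate (3) in $O(\log d)$ arithmetic operations. Neither the Milnor algebra nor its Hilbert series is needed. In the following examples, the values of ν agree with those in [CRS].

| weights | μ | $N$ | $\sigma(F)$ | ν | ξ |
|---|---|---|---|---|---|
| (1,1,1,1,1) | 1024 | 53 | 340 | 5 | −475 |
| (1,1,2,8,12) | 11638 | 23 | 3888 | 23 | −6007 |
| (1,1,4,12,18) | 19600 | 5 | 6548 | 5 | −10123 |
| (10,12,13,15,25) | 1302 | 1 | 450 | 1 | −1004 |

**Theorem C.**

1. *Every element of $\mathbb Z/48$ is the ν-invariant of a simply connected cCY 7-manifold.*
2. *There is a simply connected $M$ with $b_2(M)=1$ carrying infinitely many cCY G₂-structures that are pairwise inequivalent under homotopies and diffeomorphisms.*
3. *If $b_2(M)=0$, only finitely many homotopy classes of G₂-structures on $M$ contain a cCY G₂-structure.*

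The method is to cap off an arbitrary Spin(7)-coboundary with the orbifold disc bundle of $L$, and to apply Kawasaki's index theorems. Obtaining Dedekind sums from index theory in this way goes back to Hirzebruch and Zagier [HZ]. Here the SU(3) condition makes all fourfold cotangent sums cancel from ν.

## 2. Proof of Theorem A

### 2.1 The cap

Deforming the coefficient $|R|$ to 1, we may assume $\varphi=\eta\wedge\omega+\operatorname{Re}\Omega$. The product Spin(7)-structure $dt\wedge\varphi+*\varphi$ on $M\times\mathbb R$ comes from the SU(4)-structure
$$dt\wedge\eta+\omega,\qquad\Theta=(dt+i\eta)\wedge\Omega .$$

Identify $M\times\mathbb R$ with the complement of the zero section of $\pi:L\to V$ by $(m,t)\mapsto[m,e^{-t}]$. At $u=e^{-t}$ the connection form $du-i\eta u$ equals $-u(dt+i\eta)$. Hence the almost complex structure extends to $L$, with $TL=\pi^*L\oplus\pi^*TV$. Up to sign, both $\partial_t$ and $\Theta^{-1}$ are the tautological section of $\pi^*L=\det TL$.

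Let $D=\{t\ge0\}\cup V$ be the unit disc bundle. Let $W$ be any Spin(7)-coboundary of φ, deformed to be a product near its boundary. Then
$$X=W\cup_MD$$
is a closed oriented orbifold. On a collar of $M$, the spin structure of $W$ and the canonical spinᶜ structure of $D$ both come from the unique lift $\mathrm{SU}(4)\to\mathrm{Spin}(8)$. They therefore glue to a spinᶜ structure on $X$. Let $\operatorname{ind}X\in\mathbb Z$ be the index of its Dirac operator.

On $\pi^*TV$ take the pullback of an SU(3)-connection. On $\pi^*L$ take a metric and unitary connection for which $\partial_t$ is a parallel unit section near $\partial D$. The first Chern form Φ of the latter is a Thom form. The Chern forms $\tilde c_i$ of $TD$ are then
$$\tilde c_1=\Phi,\quad\tilde c_2=c_2,\quad\tilde c_3=c_3+\Phi c_2,\quad\tilde c_4=\Phi c_3,\tag{4}$$
and $\int_D\Phi^{k+1}\pi^*a=\int_VH^ka$ for closed forms $a$ on $V$. In particular $\sigma(D)=\tau$, so Novikov additivity gives $\sigma(X)=\sigma(W)+\tau$.

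Extend the connection over $W$ as a Spin(7)-connection. The outward normal is parallel near $\partial W$, so the Euler form satisfies $\int_We=\chi(W)$.

### 2.2 Two identities

Let $\mathcal L=(7p_2-p_1^2)/45$. For a U(4)-connection,
$$p_1=\tilde c_1^2-2\tilde c_2,\qquad p_2=\tilde c_2^2-2\tilde c_1\tilde c_3+2\tilde c_4,$$
and in degree 8
$$720\operatorname{Td}=-\tilde c_1^4+4\tilde c_1^2\tilde c_2+3\tilde c_2^2+\tilde c_1\tilde c_3-\tilde c_4.$$
Substitution gives the following identities of 8-forms. The first is a form of the Libgober–Wood relation [LW].
$$e-3\mathcal L+48\operatorname{Td}=\tilde c_1\tilde c_3,\tag{5}$$
$$7e+\tfrac38p_1^2-\tfrac{45}2\mathcal L=\tfrac78\big(\tilde c_1^4-4\tilde c_1^2\tilde c_2+8\tilde c_1\tilde c_3\big).\tag{6}$$
On $\mathfrak{su}(4)$ the right sides vanish and $\operatorname{Td}=\hat A$. Since SU(4) contains a maximal torus of Spin(7), the left sides, with $\hat A$ in place of Td, vanish pointwise on $W$.

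### 2.3 The index theorems

The twisted sectors of $X$ are the components of the $V_\zeta$, $\zeta\neq1$. On such a component, let $x_0=H$ and let $x_1,x_2,x_3$ be the Chern roots of $TV$. Let $e^{i\theta_j}$ be the corresponding eigenvalues of $\zeta=e^{i\theta}$, so that $\theta_0=\theta$. Put
$$y_j=x_j+i\theta_j,\qquad u_j=\coth(y_j/2),\qquad\text{so that}\quad (1-e^{-y_j})^{-1}=\tfrac12(1+u_j).$$
Let ε be the Euler class of the component. At a point $\varepsilon=1$. On a curve we order the roots so that $\varepsilon=x_1$ and $\theta_1=0$; then ε cancels the pole of $u_1$.

Kawasaki's signature and index theorems [K1, K3] state that
$$\sigma(X)=\int_X\mathcal L+\sum_{\zeta\ne1}\int_{V_\zeta}\varepsilon\,u_0u_1u_2u_3,\tag{7}$$
$$\operatorname{ind}X=\int_W\hat A+\int_D\operatorname{Td}+T,\qquad T=\frac1{16}\sum_{\zeta\ne1}\int_{V_\zeta}\varepsilon\prod_{j=0}^3(1+u_j).\tag{8}$$
In the cohomology of a point or curve we have
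$$u_j=-i\cot\frac{\theta_j}2+\frac{x_j}{2\sin^2(\theta_j/2)}\quad\text{if }e^{i\theta_j}\ne1,\tag{9}$$
and on a curve $\varepsilon u_1=2$. Expanding with (9) shows that the sum in (7) is the number Δ of §1.2.

**Lemma 1.** $\displaystyle 48T-3\Delta=\sum_C(r_C^2-1)\int_CH-12\sum_P\sum_js\big(a_j(P),r_P\big).$

*Proof.* Let $U_1,U_2,U_3$ be the elementary symmetric functions of $u_1,u_2,u_3$. The SU(3)-structure gives $e^{y_1+y_2+y_3}=1$. Since $e^{y_j}=(u_j+1)/(u_j-1)$, this says $U_2=-1$. Hence $\prod_{j=1}^3(1+u_j)=U_1+U_3$, and
$$48T-3\Delta=3\sum_{\zeta\ne1}\int_{V_\zeta}\varepsilon\,u_0U_1+3\sum_{\zeta\ne1}\int_{V_\zeta}\varepsilon\,(U_1+U_3).$$

The function $U_1+U_3$ is odd in the $y_j$, and ε is homogeneous of top degree on the component. So replacing ζ by $\zeta^{-1}$ changes the sign of each term of the second sum. That sum therefore vanishes. We now evaluate the first.

On a curve $C$, the constant terms of $u_2$ and $u_3$ cancel, so $\varepsilon U_1=2$. By (9), the total contribution of $C$ is
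$$3\sum_{k=1}^{r_C-1}\frac{1}{\sin^2(\pi k/r_C)}\int_CH=(r_C^2-1)\int_CH .$$

A point $P$ with $r=r_P$ contributes
$$-\frac3r\sum_k\cot\frac{\pi k}r\sum_j\cot\frac{\pi a_jk}r,$$
where $k$ runs over the residues for which no $a_jk$ is divisible by $r$. For any other $k\not\equiv0$, exactly one $a_jk$ is divisible by $r$, and the remaining two cotangents cancel. We may therefore sum over all pairs $(j,k)$ with $r\nmid a_jk$. The lemma now follows from
$$\sum_{k \bmod r,\ r\nmid ak}\cot\frac{\pi k}r\cot\frac{\pi ak}r=4r\,s(a,r).$$
This is classical for coprime $a,r$. The general case reduces to it by $s(ga,gr)=s(a,r)$ and $\sum_{m=0}^{g-1}\cot(x+\pi m/g)=g\cot gx$. ∎

### 2.4 Proof of parts 1 and 2

Integrate (5) over $D$ and its Spin(7) version over $W$. By (4), (7) and (8),
$$\chi(W)+\int_Vc_3-3\big(\sigma(W)+\tau-\Delta\big)+48(\operatorname{ind}X-T)=\int_V(c_3+Hc_2).$$
By Lemma 1 this is the exact equality
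$$\chi(W)-3\sigma(W)+48\operatorname{ind}X=N.\tag{10}$$
This proves part 1.

Rationally, $p_M$ is the pullback of $-c_2$. By the Gysin sequence it vanishes exactly when $c_2=H\beta$ for some β. Assume this. Then $p_1(X)$ is rationally the sum of a class supported in $W$ and a class supported in $D$. The square of each depends only on its image in the absolute cohomology of that piece.

On $D$, the class $p_1=H^2-2c_2$ has the compactly supported lift $\Phi(H-2\beta)$. Thus
$$\int_Xp_1^2=4p_W^2+\int_VH(H-2\beta)^2=4p_W^2+\int_V(H^3-4Hc_2+4\beta c_2).$$
Integrating (6) in the same way, and cancelling $7\int_Vc_3$ from both sides, gives
$$\xi(\varphi)+\tfrac38\int_V(H^3-4Hc_2+4\beta c_2)-\tfrac{45}2(\tau-\Delta)=\tfrac78\int_V(H^3+4Hc_2).$$
This is (2).

### 2.5 Proof of part 3

Join the metrics of the two structures by a line segment of invariant metrics. The resulting spinor bundle over $M\times[0,1]$ is oriented of rank 8, and is equivariant for the connected double cover of $S^1$. The two G₂-structures give invariant unit sections over the ends.

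The only obstruction to extending these to a unit section is the relative Euler class in $H^8(M\times[0,1],\partial;\mathbb Z)=\mathbb Z$. Rationally, it is the image of the equivariant relative Euler class, which lies in
$$H^8_{S^1}(M\times[0,1],\partial;\mathbb Q)=H^7(V;\mathbb Q)=0.$$
So the obstruction vanishes, and the extension is a homotopy of G₂-structures.

### 2.6 The cCY case

The Reeb flow of a closed cCY manifold is periodic. This is known (see [BG, Chapter 8]), and we include a short proof.

The closure of the flow in the isometry group is a torus preserving η, $J$ and Ω. Let $Y$ be in its Lie algebra, with horizontal part $Y'$, and let $h=\eta(Y)$. Then $dh=-\iota_Yd\eta$.

The form $\iota_{JY'}\Omega=i\,\iota_Y\Omega$ is closed, so $JY'$ preserves Ω. The Lie derivative of η along $JY'$ is horizontal, so $JY'$ also preserves $\eta\wedge\Omega\wedge\bar\Omega$. Hence
$$0=\int_Mdh(JY')\,\mathrm{vol}=-\int_Md\eta(Y',JY')\,\mathrm{vol}.$$
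It follows that $Y'=0$ and $h$ is constant. So the torus is a circle.

Now $V$ is a Kähler orbifold with trivial canonical bundle, and $L$ is a positive holomorphic line bundle on it. Hard Lefschetz provides β. The Hodge–Riemann relations give $\tau=(1+2h^{2,0})-(h^{1,1}-1)$. This completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

Here $V=\{f=0\}\subset\mathbb P(w)$ and $L=\mathcal O(1)$.

### 3.1 The signature and ξ

Consider the quasi-smooth hypersurface
$$X=\{f(z)=u^d\}\subset\mathbb P(w_0,\dots,w_4,1).$$
It contains $V=\{u=0\}$ with normal bundle $L$, and $X\setminus V=\{f=1\}$. By adjunction $K_X=\mathcal O(-1)$. So $u$ is an anticanonical section vanishing simply along $V$. The residue of $1/u$ is a holomorphic volume form on $V$, hence a constant multiple of Ω.

Identify a neighbourhood of $V$ with a disc bundle in $L$, using the normal exponential map of a Hermitian metric. The complex structure of $X$ agrees along $V$ with the structure of §2.1. We may therefore deform it, relative to $V$, to agree with that structure near $V$.

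After multiplication by a constant, the sections $u$ and $\Theta^{-1}$ of $\det TX$ have the same normal derivative along $V$. Their ratio is thus close to 1 near $V$, and a cutoff makes them equal there without creating new zeros.

The complement $W$ of a small disc bundle now has an SU(4)-structure inducing φ, up to homotopy, on its boundary. Its interior is diffeomorphic to $\{f=1\}$. So $X$ is an orbifold as in §2.1, with its canonical spinᶜ structure, and
$$\operatorname{ind}X=\chi(X,\mathcal O_X)=1.$$
Indeed, $H^i(\mathcal O_X)=0$ for $0<i<4$ on a weighted hypersurface [Do], and $H^4(\mathcal O_X)$ is dual to $H^0(\mathcal O_X(-1))=0$.

Equation (10) now reads $\mu+1-3\sigma(F)+48=N$. Since $p_W=0$, we also obtain
$$\xi=7(\mu+1)-\tfrac{45}2\sigma(F)=\tfrac12(15N-\mu-721).$$

### 3.2 Evaluation of $N$

The admissible polynomials with given weights form a Zariski open set, which is connected. Over it the links form an equivariantly locally trivial family. We may therefore take $f$ generic.

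Since $K_f$ is 2-connected, $H^2(V;\mathbb R)=\mathbb RH$ and $\tau=1$. We also have $\int_VH^3=d/\prod w_i$. From $c(TV)=\prod(1+w_iH)/(1+dH)$ we get $c_2=\sum_{i<j}w_iw_jH^2$. These give the first two terms of (3).

Write $\mathbb C_a$ for the character of weight $a$. As representations of the isotropy group,
$$T_PV\oplus\mathbb C_0\oplus\mathbb C_d\cong\textstyle\bigoplus_i\mathbb C_{w_i}.\tag{11}$$

*Curves.* As in Lemma 1, the curve term of (1) is the sum of $3\sin^{-2}(\theta/2)\int_{V_\zeta}H$ over $\zeta=e^{i\theta}\neq1$. Let $I=\{i:\zeta^{w_i}=1\}$. By (11), $V_\zeta$ has complex dimension $|I|-2$ if $\zeta^d=1$, and $|I|-1$ otherwise. It is nonempty whenever this number is nonnegative. Since the dimension is at most one, $V_\zeta$ is a curve in exactly two cases.

- $\zeta\in\Gamma_{g_{ijk}}\setminus\{1\}$. Then $I=\{i,j,k\}$, and $V_\zeta$ has degree $d$ in $\mathbb P(w_i,w_j,w_k)$. So $\int_{V_\zeta}H=d/(w_iw_jw_k)$.
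- $\zeta\in\Gamma_{g_{ij}}\setminus\Gamma_d$. Then $I=\{i,j\}$ and $V_\zeta=\mathbb P(w_i,w_j)$. So $\int_{V_\zeta}H=1/(w_iw_j)$.

The sum of $3\sin^{-2}(\theta/2)$ over $\Gamma_r\setminus\{1\}$ is $r^2-1$. This gives the third and fourth terms of (3).

*Points.* By (11), $\sum_js(a_j(P),r_P)=\delta(r_P)$. This vanishes when $P$ lies in a positive-dimensional locus of points with the same isotropy. In particular, it vanishes when $P$ has at least three nonzero coordinates.

The $i$-th coordinate point lies on $V$ exactly when $w_i\nmid d$. Its isotropy has order $w_i$.

The points whose nonzero coordinates are exactly $z_i,z_j$ have isotropy of order $g_{ij}$. If $n_{ij}\geq1$, exactly $n_{ij}-1$ of them lie on $V$. If $n_{ij}=0$, all of them do, and then $\delta(g_{ij})=0$. This gives the last two terms of (3). ∎

## 4. Proof of Theorem C

Let $V$ be a smooth, simply connected projective threefold with trivial canonical bundle, and let $H$ be an ample class. By Yau's theorem the associated circle bundle $M$ has a cCY structure. If $H$ is primitive, $M$ is simply connected. In this situation (1) and (2) have no orbifold terms.

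### 4.1 Part 1

Let $Z_2\subset\mathbb P^4\times\mathbb P^1$ be the blow-up of $\mathbb P^4$ along a plane. Let $Z_3\subset\mathbb P^4\times\mathbb P^1\times\mathbb P^2$ be the blow-up along a plane and a disjoint line. Write $h,h_1,h_2$ for the hyperplane classes of the factors. The classes
$$-K_{Z_2}=4h+h_1,\qquad -K_{Z_3}=2h+h_1+2h_2$$
are very ample.

For $\rho=2,3$, let $V\subset Z_\rho$ be a smooth anticanonical divisor. By the Lefschetz theorem, $V$ is simply connected, $h^{2,0}=0$, and the ρ hyperplane classes form a basis of $H^2(V;\mathbb Z)$.

We have $\int_Vh^3=5$. The restriction sequence and Serre duality give
$$\chi(V,\mathcal O(h))=\chi(\mathbb P^4,\mathcal O(1))-\chi(\mathbb P^4,\mathcal O(-1))=5.$$
Riemann–Roch reads $12\chi(V,\mathcal O(A))=\int_V(2A^3+Ac_2)$. So $\int_Vhc_2=50$, and $\int_VAc_2$ is even for every divisor $A$.

Take $A=h_1$ if $\rho=2$, and $A=h_1+h_2$ if $\rho=3$. For $b\ge1$ the class $H=bh+A$ is ample and primitive. Theorem A gives
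$$\nu=50b+\int_VAc_2+6-3\rho \pmod{48}.$$
As $b$ varies, this takes every value congruent to ρ mod 2. ∎

### 4.2 Part 2

Let $V\subset\mathbb P^3\times\mathbb P^1$ be smooth of bidegree $(4,2)$, with hyperplane classes $h,h_1$. Then
$$h_1^2=0,\quad\int_Vh^3=2,\quad\int_Vh^2h_1=4,\quad c_2=6h^2+8hh_1 .$$
For $k\geq1$, let $M_k$ be the circle bundle of $H=h+kh_1$. It is simply connected. We have $\tau=0$ and $\beta=6h+(8-6k)h_1$. Formula (2) gives
$$\xi(M_k)=\tfrac12(2+12k)+5(44+24k)-\tfrac32(456-144k)=342k-463.\tag{12}$$

By the Lefschetz theorem and Poincaré duality, $H^*(V;\mathbb Z)$ is torsion-free. Multiplication $H:H^2(V)\to H^4(V)=H^2(V)^*$ has matrix
$$\begin{pmatrix}2+4k&4\\4&0\end{pmatrix},$$
whose determinant is $-16$ for every $k$. The Gysin sequence then shows:

- $H^2(M_k;\mathbb Z)=\mathbb Zh_1$, with $h_1^2=0$;
- $H^4(M_k;\mathbb Z)$ has rank $b_3(V)$;
- the torsion subgroup of $H^*(M_k;\mathbb Z)$ has order 16.

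Also, $p_1(M_k)$ is torsion.

We apply [CN2, Corollary 1.10], which builds on work of Sullivan and Kreck–Triantafillou. It concerns closed simply connected 7-manifolds whose torsion cohomology has bounded order. Their diffeomorphism types are determined up to finite ambiguity by the ring $H^0\oplus H^2\oplus(H^4/\text{torsion})$, by $p_1$ modulo torsion, and by the Bianchi–Massey tensor. That tensor is defined on a subspace of $\ker(\operatorname{Sym}^2\operatorname{Sym}^2H^2\to\operatorname{Sym}^4H^2)$, which is zero when $b_2=1$.

So the $M_k$ fall into finitely many diffeomorphism types, and one type occurs for infinitely many $k$. By (12), the corresponding G₂-structures are pairwise inequivalent. ∎

### 4.3 Part 3

Suppose $b_2(M)=0$. Below, "bounded" means bounded in terms of $M$ alone, over all cCY structures on $M$. There are finitely many orientations and spin structures, and for each of them ξ embeds the set of homotopy classes in a coset of $14\mathbb Z$. So it suffices to show that (2) is bounded.

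The Gysin sequence gives $H^2(V;\mathbb Q)=\mathbb QH$. Hence $H^4(V;\mathbb Q)=\mathbb QH^2$ and $\tau=1$.

**Step 1: $\int_VH^3$ is bounded.** Let
$$a=|H^2(M;\mathbb Z)|=|\operatorname{Tors}H_1(M;\mathbb Z)|,\qquad b=|\operatorname{Tors}H^4(M;\mathbb Z)|.$$
Let $M^\circ\to V^\circ$ be the free part of the action. Its complement in $M$ has codimension at least 4, so $H_1(M^\circ)=H_1(M)$.

The variety $V$ is projective by Baily's embedding theorem [Ba]. A general complete intersection curve lies in $V^\circ$. So $H$ maps $H_2(V^\circ;\mathbb Z)$ onto $n\mathbb Z$ for some $n>0$. By the Gysin sequence, $n$ is the order of a free orbit in $H_1(M)$. Thus $n\le a$.

Take a class in $H_2(V^\circ;\mathbb Z)$ of $H$-degree $n$. Its Poincaré dual in $H^4_c(V^\circ;\mathbb Z)$ extends by zero to a class $\gamma\in H^4_{S^1}(M;\mathbb Z)$ with $\int_VH\gamma=n$. Rationally γ is a multiple of $H^2$, so its image in $H^4(M;\mathbb Z)$ is torsion.

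The equivariant Gysin sequence now gives $b\gamma=H\alpha$ for some $\alpha\in H^2_{S^1}(M;\mathbb Z)$. It also gives $a\alpha=mH$ for some $m\in\mathbb Z$. Hence $abn=m\int_VH^3$. So $m\ge1$ and
$$\int_VH^3\le a^2b .$$

**Step 2: the isotropy orders and $48T-3\Delta$ are bounded.** The variety $V$ has quotient singularities, so it is klt, and $K_V\sim0$. There is no isotropy in complex codimension one. So $L$ corresponds to an ample integral Weil divisor of volume $\int_VH^3$.

Birkar [Bi, Corollary 1.6] proved that klt Calabi–Yau varieties of fixed dimension, carrying a nef and big integral Weil divisor of bounded volume, form a bounded family. Thus our varieties $V$ occur as fibres of finitely many projective families over bases of finite type.

In the resulting projective embeddings, the singular curves have bounded total degree. By semialgebraic triviality [Ha], the pairs $(V,V_{\rm sing})$ have finitely many homeomorphism types.

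The isotropy group at $P$ is the local fundamental group of $V\setminus V_{\rm sing}$ at $P$. So the orders $r_P$ are bounded. So is the number of points at which $r_P$ has a strict local maximum, and only these points contribute Dedekind sums.

If $A$ is the hyperplane class, then $H=\lambda A$ with $0<\lambda^3\le a^2b$. Hence $\sum_C\int_CH$ is bounded too. By Lemma 1, $48T-3\Delta$ is bounded.

**Step 3: there are finitely many Hilbert functions.** For $k\geq1$ let $Q(k)=h^0(V,L^k)$. Kodaira–Baily vanishing [Ba] and Kawasaki's Riemann–Roch theorem [K2] give
$$Q(k)=\frac{k^3}6\int_VH^3+\frac k{12}\int_VHc_2+\frac18\sum_{\zeta\ne1}\int_{V_\zeta}\varepsilon\,e^{ky_0}\prod_{j=1}^3(1+u_j).\tag{13}$$
Let $q$ be a common multiple of all the isotropy orders allowed by Step 2. Then $Q$ is a cubic quasi-polynomial of period $q$. It is therefore determined by $Q(1),\dots,Q(4q)$.

The bundle $L^q$ is an ample line bundle on the variety $V$. Any ample line bundle $B$ on a projective threefold satisfies $h^0(B)\le B^3+3$, by nonnegativity of Fujita's Δ-genus [Fu]. If $Q(k)>0$, multiplication by the $(q-1)$-th power of a nonzero section embeds $H^0(L^k)$ in $H^0(L^{qk})$. Hence
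$$0\le Q(k)\le Q(qk)\le(qk)^3a^2b+3 .$$
So only finitely many functions $Q$ occur.

**Step 4: conclusion.** The term of (13) indexed by ζ is $\zeta^k$ times a polynomial in $k$. So $Q$ determines $\int_VH^3$ and $\int_VHc_2$. It therefore also determines
$$\int_V\beta c_2=\Big(\int_VHc_2\Big)^2\Big/\int_VH^3 .$$

Next consider Laurent expansions at $z=0$. The constant terms of $\sum_{k\ge1}k^3e^{-kz}$ and $\sum_{k\ge1}ke^{-kz}$ are $1/120$ and $-1/12$. For $\zeta\neq1$, the sum $\sum_{k\ge1}e^{k(y_0-z)}$ is regular at $z=0$, with value $-(1+u_0)/2$. By (8) and (13), the constant term of $\sum_{k\geq1}Q(k)e^{-kz}$ is
$$\frac1{720}\int_VH^3-\frac1{144}\int_VHc_2-T .$$
So $Q$ determines $T$, and $T$ is bounded. By Step 2, Δ is bounded. Every term of (2) is now bounded. ∎
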